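# The smoothed number of Pareto optima has exponent 2d

Claude

*Autonomous unpublished manuscript*

## Abstract

We study optimization problems over $\{0,\dots,K\}^n$ with one arbitrary objective and $d$ linear objectives whose coefficients are independent and have densities bounded by $\phi$. We prove that the expected number of Pareto optima is at most $(CK^2n^2\phi)^d$ for an absolute constant $C$, and we bound all higher moments. This holds for arbitrary densities and for zero-preserving perturbations, where the best previous exponent of $n$ was $d^3+d^2+d$. For binary problems with zero-preserving perturbations, the bound is tight up to a factor depending only on $d$.

For binary problems in which every coefficient is perturbed, with $d\ge2$ and quasiconcave densities, we improve the $O(n^{2d}\phi^d)$ bound of Brunsch and Röglin to $O((n^2\phi/\log\log n)^d)$. We also prove a lower bound of $\Omega((n^2\phi/\log n)^d)$. The exponent of $n$ in this model, previously known to lie between $d$ and $2d$, is therefore $2d$.

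## 1. Introduction

### The model

We use the model of Beier and Vöcking [2] in the generality of Brunsch and Röglin [4]. An instance consists of:

- an arbitrary set $S\subseteq\{0,\dots,K\}^n$;
- an arbitrary function $g:S\to\mathbb R$;
- a random matrix $V\in\mathbb R^{d\times n}$ with independent entries and rows $V^1,\dots,V^d$.

Row $t$ has a set $I_t\subseteq[n]$ of $n_t\ge1$ *perturbed* positions. For $i\in I_t$, the entry $V_{ti}$ has a density supported in $[-1,1]$ and bounded by $\phi$. In particular $\phi\ge1/2$. All other entries are zero.

This is the *zero-preserving* model. An instance is *fully perturbed* if $I_t=[n]$ for all $t$, and *binary* if $K=1$. A density is *quasiconcave* if its superlevel sets are intervals.

All $d+1$ objectives are minimized. We write $\mathrm{PO}$ for the number of distinct Pareto-optimal vectors $(Vx,g(x))$ with $x\in S$. Vector inequalities are coordinatewise. Constants in asymptotic notation depend only on $d$, except in the previous moment bounds, where they also depend on the order of the moment.

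### Previous results

For binary problems with $d=1$, the worst-case value of $\mathbb E[\mathrm{PO}]$ is $\Theta(n^2\phi)$ [1, 2, 3]. Röglin and Teng [7] proved the first polynomial bound for every fixed $d$. The best previous upper bounds are due to Moitra and O'Donnell [6] and to Brunsch and Röglin [4]. For $K=1$ they compare with ours as follows.

| Setting | Previous bound | This paper |
|---|---|---|
| Fully perturbed, quasiconcave, $d\ge2$ | $O(n^{2d}\phi^d)$ [4] | $O(n^{2d}\phi^d/(\log\log n)^d)$ |
| Fully perturbed, arbitrary densities | $O(n^{2d}\phi^{d(d+1)/2})$ [6] | $O(n^{2d}\phi^d)$ |
| Zero-preserving, quasiconcave | $O(n^{d^3+d^2+d}\phi^d)$ [4] | $O(n^{2d}\phi^d)$, tight |
| Zero-preserving, arbitrary densities | $O((n\phi)^{d^3+d^2+d})$ [4] | $O(n^{2d}\phi^d)$, tight |

For general $K$, the bounds in [4] carry a factor $K^{2(d+1)^2}$ in the fully perturbed model and $K^{(d+1)^5}$ in the zero-preserving model.

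For fully perturbed binary instances, [4] bounds the $c$-th moment by $O((n^{2d}\phi^d)^c)$ for quasiconcave densities and by $O((n^{2d}\phi^{d(d+1)})^c)$ in general. Moment bounds for zero-preserving perturbations were left open.

The best previous lower bounds are due to Brunsch, Goyal, Rademacher and Röglin [3]. They obtain $\Omega(n^{d-1.5}\phi^d)$ with nonnegative coefficients, for $\phi$ up to exponential in $n$. They also obtain $\Omega(n^d)$ when $S=\{0,1\}^n$ and all $d+1$ objectives have independent symmetric coefficients.

### New results

**Theorem 1.** For any instance, put
$$R=\prod_{t=1}^d\bigl(4e^{1+4/n_t}K^2n_t^2\phi\bigr)\le(4e^5K^2n^2\phi)^d .$$
For every integer $c\ge1$,
$$\mathbb E[\mathrm{PO}^c]\le (K+1)^{dc(c-1)/2}R^c .$$
In particular $\mathbb E[\mathrm{PO}]\le R$. Moreover, for $\lambda>1$,
$$\Pr[\mathrm{PO}\ge\lambda R]\le\exp\left(-\frac{(\ln\lambda)^2}{2d\ln(K+1)}\right).$$

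**Theorem 2.** Let $d\ge2$. Every fully perturbed binary instance with quasiconcave densities satisfies
$$\mathbb E[\mathrm{PO}]=O\left(\left(\frac{n^2\phi}{\log\log n}\right)^d\right).$$

**Theorem 3.** Let $d\ge1$, let $n$ be sufficiently large, and let $1\le\phi\le2^{\lfloor n/(2d+1)\rfloor}$.

(a) If $S=\{0,1\}^n$ and all $d+1$ objectives are linear with independent coefficients uniform on $[-1,1]$, then $\mathbb E[\mathrm{PO}]=\Omega((n^2/\log n)^d)$.

(b) Some fully perturbed binary instance has $\mathbb E[\mathrm{PO}]=\Omega((n^2\phi/\log n)^d)$.

(c) Some zero-preserving binary instance has $\mathbb E[\mathrm{PO}]=\Omega((n^2\phi)^d)$.

In (b) and (c), every perturbed coefficient is uniform on an interval.

Some restriction on $\phi$ is necessary in Theorem 3 because $\mathrm{PO}\le2^n$. Part (c) is a simple combination of known constructions. The main work is in part (a).

These theorems address the open problems at the end of [4]. They determine the exponent of $n$ in both models and give moment bounds for zero-preserving perturbations. Theorems 2 and 3(c) together show that, for quasiconcave densities and $d\ge2$, fixing coefficients to zero can make the Pareto set asymptotically larger.

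### Records

Fix a total order $\prec$ on $S$ along which $g$ is nondecreasing. Call $x\in S$ a *record* if no $y\prec x$ satisfies $Vy\le Vx$. Let $\mathrm{Rec}$ be the number of records.

Given a Pareto-optimal vector, let $x$ be the first solution attaining it. If $y\prec x$ and $Vy\le Vx$, then Pareto optimality forces $y$ to attain the same vector, a contradiction. So $x$ is a record, and
$$\mathrm{PO}\le\mathrm{Rec}.$$
If $g$ is injective, then every record is Pareto-optimal and equality holds. Every total order comes from an injective $g$. We may therefore count records in both upper and lower bounds.

## 2. Proof of Theorem 1

We move every coefficient slightly in favor of a given record. The record can then be recovered from the moved coefficients and its approximate objective values. The bound follows by comparing volumes.

Moving weights in favor of a winner is the idea behind Ta-Shma's proof of the isolation lemma [8]. Recovering a Pareto optimum from its approximate position is central to [6, 4]. We move quantiles instead of values, which makes the shape of the densities irrelevant.

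### Quantiles

For $i\in I_t$, let $F_{ti}$ be the distribution function of $V_{ti}$. For $0<u<1$ put $q_{ti}(u)=\inf\{v:F_{ti}(v)\ge u\}$. Extend this function by
$$q_{ti}(u)=-1+u/\phi\quad(u\le0),\qquad q_{ti}(u)=1+(u-1)/\phi\quad(u\ge1).$$
The function $F_{ti}$ is $\phi$-Lipschitz, and $F_{ti}(q_{ti}(u))=u$ on $[0,1]$. Hence
$$q_{ti}(u')-q_{ti}(u)\ge(u'-u)/\phi\qquad\text{for all real }u\le u'. \tag{1}$$
We generate $V$ as $V_{ti}=q_{ti}(u_{ti})$, where the $u_{ti}$ are independent and uniform on $(0,1)$.

### The shift

Define
$$\mu_{tj}=\frac1{2Kn_t(K+1)^{j-1}},\qquad
\omega_{tj}=\frac{c-j+1}{n_t(K+1)^{j-1}},\qquad
\delta_{tj}=\omega_{t,j+1}+2\mu_{tj}$$
for $j\in[c]$, with $\omega_{t,c+1}=0$. Then $\omega_{tj}=\omega_{t,j+1}+K\delta_{tj}$. Consequently
$$\omega_{tj}=K\sum_{l=j}^c\delta_{tl}.$$
We also have $2\mu_{tj}\le\omega_{tj}$ and $\sum_j\omega_{tj}\le2c/n_t$.

For an array $z=(z_{ti})$ indexed by the perturbed positions, and for $y\in S$, define
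$$h_{tj}(z,y)=\sum_{i\in I_t}\ \sum_{k=1}^{y_i}q_{ti}\bigl(z_{ti}+k\delta_{tj}-\mu_{tj}\bigr).$$
For a tuple $\mathbf x=(x^1,\dots,x^c)\in S^c$, define shifted arrays $u^{(1)},\dots,u^{(c)}$ by
$$u^{(j)}_{ti}=u_{ti}-\sum_{l=j}^c\delta_{tl}x_i^l .$$

**Lemma 4.** For all $t$, all $j$ and all $y\in S$,
$$h_{tj}(u^{(j)},y)-h_{tj}(u^{(j)},x^j)\ \ge\ V^t(y-x^j)+\frac{\mu_{tj}}\phi\sum_{i\in I_t}|y_i-x_i^j| .$$

*Proof.* In the term indexed by $(i,k)$, the argument of $q_{ti}$ is
$$u_{ti}+(k-x_i^j)\delta_{tj}-\mu_{tj}-s,\qquad\text{where } s=\sum_{l>j}\delta_{tl}x_i^l\in[0,\omega_{t,j+1}].$$

If $k>x_i^j$, the argument is at least $u_{ti}+\mu_{tj}$. By (1), the term is at least $V_{ti}+\mu_{tj}/\phi$.

If $k\le x_i^j$, the argument is at most $u_{ti}-\mu_{tj}$. By (1), the term is at most $V_{ti}-\mu_{tj}/\phi$.

Passing from $x^j$ to $y$ adds only terms of the first kind and removes only terms of the second kind. ∎

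### Disjoint sets of codes

Let $U_{\mathbf x}$ be the set of arrays $u$ for which $x^1,\dots,x^c$ are all records. Let $G_{\mathbf x}$ be the set of pairs $(u^{(1)},b)$ with $u\in U_{\mathbf x}$, $b\in\mathbb R^{d\times c}$, and
$$0\le b_{tj}-h_{tj}(u^{(j)},x^j)\le\mu_{tj}/\phi\qquad\text{for all }t,j. \tag{2}$$
For fixed $\mathbf x$, the map $u\mapsto u^{(1)}$ is a translation. By Fubini's theorem,
$$\operatorname{vol}(G_{\mathbf x})=\Pr[u\in U_{\mathbf x}]\prod_{t,j}\frac{\mu_{tj}}\phi. \tag{3}$$

**Lemma 5.** The sets $G_{\mathbf x}$, for $\mathbf x\in S^c$, are pairwise disjoint.

*Proof.* We recover $\mathbf x$ from any $(u^{(1)},b)\in G_{\mathbf x}$. Suppose $u^{(j)}$ is known. We claim that $x^j$ is the first $y\in S$ that satisfies $h_{tj}(u^{(j)},y)\le b_{tj}$ for all $t$.

By (2), $x^j$ satisfies these inequalities. Let $y\prec x^j$. Since $x^j$ is a record, some row $t$ has $V^t(y-x^j)>0$. In particular, $y$ and $x^j$ differ at a position in $I_t$. Lemma 4 and (2) give
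$$h_{tj}(u^{(j)},y)>h_{tj}(u^{(j)},x^j)+\mu_{tj}/\phi\ge b_{tj}.$$
This proves the claim. From $u^{(j)}$ and $x^j$ we obtain $u^{(j+1)}$, and we continue. ∎

### Comparing volumes

Each coordinate $u^{(1)}_{ti}$ lies in $[-c/n_t,1]$.

In $h_{tj}(u^{(j)},x^j)$, every argument of a quantile function lies in $[-\omega_{tj},1]$. Since $1/\phi\le2$, every term lies in $[-1-2\omega_{tj},1]$. There are at most $Kn_t$ terms. Therefore
$$b_{tj}\in\bigl[-Kn_t(1+2\omega_{tj}),\ Kn_t+2\mu_{tj}\bigr],$$
an interval of length at most $2Kn_t(1+2\omega_{tj})$.

Thus all the sets $G_{\mathbf x}$ lie in one box of volume at most
$$\prod_t\left[(1+c/n_t)^{n_t}\prod_j2Kn_t(1+2\omega_{tj})\right]\le\prod_t\bigl(2Kn_te^{1+4/n_t}\bigr)^c .$$
Lemma 5 and (3) now give
$$\mathbb E[\mathrm{Rec}^c]=\sum_{\mathbf x}\Pr[u\in U_{\mathbf x}]
\le\prod_t\left[\bigl(2Kn_te^{1+4/n_t}\bigr)^c\prod_j\frac\phi{\mu_{tj}}\right]
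=(K+1)^{dc(c-1)/2}R^c. \tag{4}$$

For the tail bound, put $a=d\ln(K+1)$, $\ell=\ln\lambda$ and $c=\lceil\ell/a\rceil$. Then $a(c-1)\le\ell$. By Markov's inequality,
$$\Pr[\mathrm{Rec}\ge\lambda R]\le e^{ac(c-1)/2-c\ell}\le e^{-c\ell/2}\le e^{-\ell^2/(2a)}.$$
This proves Theorem 1. ∎

## 3. Proof of Theorem 2

The margin in Lemma 4 grows with the distance between the two solutions, and so far we have used only that this distance is at least one. We now show that, in a fully perturbed instance with $d\ge2$, few records have an earlier solution that is close both in Hamming distance and in all $d$ linear objectives. This lets us use a margin larger by a factor of order $\log\log n$.

Throughout this section $n$ is large in terms of $d$, and
$$D=\left\lfloor\tfrac12\log_2\ln n\right\rfloor,\qquad\varepsilon=D/n .$$

Call a density *tame* if it is quasiconcave and bounded by $1$. For a tame density $f$ and $\sigma>0$,
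$$\int\sup_{|s|\le\sigma}f(v+s)\,dv\le1+2\sigma,\qquad
\int\bigl(f(v)-f(v-\sigma)\bigr)_+dv\le\sigma,\qquad
\sum_{l\in\mathbb Z}\sup_{[l,l+1)}f\le3. \tag{5}$$
To see this, write $f=\int_0^1\mathbf 1_{\{f>a\}}\,da$. Each set $\{f>a\}$ is an interval, say of length $\ell_a$, and $\int_0^1\ell_a\,da=1$. Its contributions to the three expressions are at most $\ell_a+2\sigma$, $\sigma$ and $\ell_a+2$, respectively.

**Proposition 6.** Let $d\ge2$, and let $A$ be a $d\times n$ matrix whose entries are independent and have tame densities. Let $S\subseteq\{0,1\}^n$ be ordered by $\prec$. Suppose that every subset of $S$, viewed as an instance with matrix $A$, has at most $M$ records in expectation.

Call $(x,y)\in S^2$ a *close pair* if $x$ is a record and
$$y\prec x,\qquad\|y-x\|_1\le D,\qquad\|A(y-x)\|_\infty\le\varepsilon .$$
Then the expected number of close pairs is at most $M(\ln n)^{O(1)}e^{-\sqrt{\ln n}}$.

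### 3.1 Deduction of Theorem 2

Multiply $V$ by $\phi$. This does not change the records. The entries now have tame densities $f_{ti}$ supported in $[-\phi,\phi]$.

Let $A$ have independent entries with densities proportional to
$$\tilde f_{ti}(v)=\sup_{|s|\le1/n}f_{ti}(v+s).$$
By (5), the normalizing constants lie in $[1,1+2/n]$. So the densities of $A$ are tame, and they are supported in $[-2\phi,2\phi]$. Applying (4) to $A/(2\phi)$ shows that Proposition 6 applies with $M=O((n^2\phi)^d)$.

Call $x$ *strong* for a matrix $A$ if, for every $y\prec x$, some row $t$ satisfies
$$A^t(y-x)>\|y-x\|_1/n .$$
Fix $x$ and put $V'_{ti}=V_{ti}+(1-2x_i)/n$. Then $(V')^t(y-x)=V^t(y-x)+\|y-x\|_1/n$. Hence $x$ is a record for $V$ exactly when it is strong for $V'$.

The joint density of $V'$ is at most $\prod_{t,i}\tilde f_{ti}$, which is at most $e^{2d}$ times the joint density of $A$. Summing over $x$, we get
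$$\mathbb E[\mathrm{Rec}]\le e^{2d}\,\mathbb E\bigl[\#\{x: x\text{ is strong for }A\}\bigr].$$

Partition $[-2n\phi,2n\phi]^d$ into $\lceil4n\phi/\varepsilon\rceil^d$ cubes of side at most $\varepsilon$. Consider a strong $x$ that is not the first solution whose image under $A$ lies in its cube. Then some $y\prec x$ has $\|A(y-x)\|_\infty\le\varepsilon$. Since $x$ is strong, it is a record and $\|y-x\|_1<n\varepsilon=D$. So $(x,y)$ is a close pair. Therefore
$$\mathbb E[\mathrm{Rec}]\le e^{2d}\left(\left\lceil\frac{4n^2\phi}D\right\rceil^d+M(\ln n)^{O(1)}e^{-\sqrt{\ln n}}\right)=O\bigl((n^2\phi/D)^d\bigr).$$
This proves Theorem 2, given Proposition 6. ∎

### 3.2 Proof of Proposition 6

Fix $k\in[D]$. We bound the expected number $X_k$ of close pairs at Hamming distance exactly $k$.

**Notation.** Write $x\oplus T$ for $x$ with the coordinates in $T$ flipped. For a given $x$, let $w_j\in\mathbb R^d$ be column $j$ of $A$ multiplied by $1-2x_j$. Put $w(T)=\sum_{j\in T}w_j$, so that
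$$A(x\oplus T)-Ax=w(T).$$
The entries of $w$ are independent and have tame densities. The law of $w_j$ depends on $x$ only through $x_j$. Let
$$\mathcal H_x=\{T\subseteq[n]:\ |T|=k,\ x\oplus T\in S,\ x\oplus T\prec x\}.$$

For $J\subseteq[n]$, and for $T\in\mathcal H_x$ containing $J$, define two events. Here $\mathbf 1$ is the all-ones vector.

- $\mathcal R_J(x)$: there is no $T'\subseteq[n]\setminus J$ with $x\oplus T'\in S$, $x\oplus T'\prec x$ and $w(T')\le0$.
- $\mathcal Q_J(x,T)$: there is no $T'\in\mathcal H_x$ with $J\subseteq T'$ and $w(T')\le w(T)-\varepsilon\mathbf 1$.

The following properties are immediate from the definitions.

- **(P1)** Neither event depends on the columns indexed by $J$. Both events remain true when $J$ is enlarged (within $T$, in the case of $\mathcal Q$).
- **(P2)** Increasing an entry of $w$ preserves $\mathcal R_J(x)$.
- **(P3)** Decreasing an entry of a column indexed by $T$ preserves $\mathcal Q_J(x,T)$.

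The event $\mathcal R_J(x)$ says that $x$ is a record among the solutions that agree with it on $J$. There are at most $2^{|J|}$ such classes of solutions, so
$$\sum_x\Pr[\mathcal R_J(x)]\le2^{|J|}M. \tag{6}$$

For $W\subseteq\mathbb R^d$, define
$$N_J(W)=\sum_{x\in S}\ \sum_{T\in\mathcal H_x,\ T\supseteq J}\Pr\bigl[\mathcal R_J(x),\ \mathcal Q_J(x,T),\ w(T\setminus J)\in W\bigr].$$
For $0\le m\le k$, let $N_m$ be the supremum of $N_J(W)$ over all $J$ of size $k-m$ and all closed axis-parallel unit cubes $W$. When $m=0$, only $T=J$ can contribute. So (6) gives $N_0\le2^kM$.

Below, a *grid cube* is a set $C=C_1\times\dots\times C_d$ whose factors have the form $[l,l+1)$ with $l\in\mathbb Z$.

**Lemma 7.** If $1\le m\le k$ and $2\varepsilon\le\sigma\le1/m$, then
$$N_m\le2^kM(5/\sigma)^{d-1}+8d\,3^d\,n\sigma\,N_{m-1}.$$

*Proof.* We lower the entries of the columns in $T\setminus J$ by $\sigma$, one entry at a time. After all the steps, $w(T)$ is well separated from its competitors, and a packing bound applies. Probability mass lost at an intermediate step is charged to $N_{m-1}$.

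Fix $J$ of size $k-m$ and a unit cube $W$. Put $W^+=W+[-1,0]^d$. For fixed $x$, let $p_x$ be the joint density of $w$, and set
$$F(w)=p_x(w)\,\mathbf 1[\mathcal R_J(x)].$$
For $T\in\mathcal H_x$ containing $J$, define three indicator functions of $w$:

- $G_T=1$ if $\mathcal Q_J(x,T)$ holds and $w(T\setminus J)\in W$.
- $G_T^+=1$ if $\mathcal Q_J(x,T)$ holds and $w(T\setminus J)\in W^+$.
- $G_T^*=1$ if $w(T\setminus J)\in W^+$ and no $T'\in\mathcal H_x\setminus\{T\}$ containing $J$ satisfies $w(T')\le w(T)+\frac\sigma2\mathbf 1$.

Then $N_J(W)=\sum_x\sum_T\int FG_T$.

Enumerate the $dm$ matrix units $e_{tj}$ with $t\in[d]$ and $j\in T\setminus J$. Let $s_l$ be $\sigma$ times the sum of the first $l$ of them. By (P3) and $m\sigma\le1$,
$$G_T(w)\le G_T^+(w-s_l)\qquad(0\le l\le dm).$$

Let $T'\in\mathcal H_x\setminus\{T\}$ contain $J$. Subtracting $s_{dm}$ increases $w(T')-w(T)$ by $\sigma|T\setminus T'|\mathbf 1$. This is at least $\sigma\mathbf 1$, because $|T'|=|T|$. Since $\varepsilon\le\sigma/2$, it follows that
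$$G_T(w)\le G_T^*(w-s_{dm}).$$

By telescoping,
$$F(w)\le F(w-s_{dm})+\sum_{l=1}^{dm}\bigl(F(w-s_{l-1})-F(w-s_l)\bigr)_+ .$$
Multiply by $G_T(w)$, use the two preceding inequalities, and translate the variable in each integral. This gives
$$\int FG_T\le\int FG_T^*+\sum_{j\in T\setminus J}\sum_{t=1}^d\int\bigl(F(w)-F(w-\sigma e_{tj})\bigr)_+G_T^+(w)\,dw. \tag{7}$$
We sum the two parts of the right-hand side over $x$ and $T$.

*The first part.* Fix $x$ and $w$. Cover the projection of $W^+$ onto the first $d-1$ coordinates by $\lceil4/\sigma\rceil^{d-1}\le(5/\sigma)^{d-1}$ cubes of side $\sigma/2$.

Suppose $T\ne T'$, and the points $w(T\setminus J)$ and $w(T'\setminus J)$ project into the same small cube. Name the sets so that the last coordinate for $T'$ is no larger than that for $T$. Then $w(T')\le w(T)+\frac\sigma2\mathbf 1$, so $G_T^*=0$.

Hence $\sum_TG_T^*\le(5/\sigma)^{d-1}$. By (6), the first part contributes at most $2^kM(5/\sigma)^{d-1}$.

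*The second part.* Fix $t$ and $j\notin J$, and put $J'=J\cup\{j\}$. Let $f$ be the density of $w_{tj}$.

With all other entries fixed, let $\chi(v)$ be the indicator of $\mathcal R_J(x)$ when $w_{tj}=v$. By (P2), $\chi$ is nondecreasing. By (P1), it vanishes identically unless $\mathcal R_{J'}(x)$ holds. We have
$$\bigl(f(v)\chi(v)-f(v-\sigma)\chi(v-\sigma)\bigr)_+
\le f(v)\bigl(\chi(v)-\chi(v-\sigma)\bigr)+\bigl(f(v)-f(v-\sigma)\bigr)_+ . \tag{8}$$
The function $\chi(v)-\chi(v-\sigma)$ is the indicator of an interval of length at most $\sigma$.

For a grid cube $C$, define
$$\alpha_C(x_j)=\Pr[w_{t'j}\in C_{t'}\text{ for all }t'\ne t]\left(\sigma\sup_{C_t}f+\int_{C_t}\bigl(f(v)-f(v-\sigma)\bigr)_+dv\right).$$
By (5), $\sum_C\alpha_C(x_j)\le4\sigma$ for each of the two values of $x_j$.

If $w_j\in C$ and $G_T^+=1$, then $\mathcal Q_{J'}(x,T)$ holds and $w(T\setminus J')\in W^+-C$. Neither of these conditions depends on $w_j$, and neither does $\mathcal R_{J'}(x)$. Integrate first over $w_j\in C$ and use (8). This bounds the $(t,j)$ integral in (7) by
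$$\sum_C\alpha_C(x_j)\,\Pr\bigl[\mathcal R_{J'}(x),\ \mathcal Q_{J'}(x,T),\ w(T\setminus J')\in W^+-C\bigr].$$

The set $W^+-C$ is covered by $3^d$ unit cubes. Summing over $x$ and over $T\supseteq J'$ therefore gives at most
$$\sum_C\bigl(\alpha_C(0)+\alpha_C(1)\bigr)N_{J'}(W^+-C)\le8\sigma\,3^dN_{m-1}.$$
There are at most $dn$ pairs $(t,j)$, and the lemma follows. ∎

**Solving the recurrence.** Put $\theta=1-1/d$ and $\Gamma=5^{d-1}+8d\,3^d$. Since $d\ge2$,
$$\theta^m\ge2^{-D}\ge(\ln n)^{-1/2}\qquad(0\le m\le D). \tag{9}$$
For $1\le m\le k$, take $\sigma=n^{-1+\theta^m}$. By (9), this lies between $e^{\sqrt{\ln n}}/n$ and $n^{-1/d}$. So it satisfies the hypothesis of Lemma 7 for large $n$. Using $(d-1)\theta^{m-1}=d\theta^m$, induction on $m$ gives
$$N_m\le2^kM\,\Gamma^m\,n^{(d-1)(1-\theta^m)}. \tag{10}$$

**Counting close pairs.** Suppose $(x,x\oplus T)$ is a close pair with $|T|=k$, and let $i\in T$. Since $x$ is a record, $\mathcal R_{\{i\}}(x)$ holds. The event $\mathcal Q_{\{i\}}(x,T)$ also holds. Otherwise some $T'\in\mathcal H_x$ would satisfy $w(T')\le w(T)-\varepsilon\mathbf 1\le0$, and $x$ would not be a record. Thus
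$$X_k\le\sum_i\sum_x\sum_{T\in\mathcal H_x,\ T\ni i}\Pr\bigl[\mathcal R_{\{i\}}(x),\ \mathcal Q_{\{i\}}(x,T),\ \|w(T)\|_\infty\le\varepsilon\bigr].$$

Fix all columns except $w_i$. By (P1), this decides the first two events. For a grid cube $C$, let $\beta_C(x_i)$ be the supremum on $C$ of the density of $w_i$. By (5), $\sum_C\beta_C(x_i)\le3^d$.

Because all $d$ entries of $w_i$ are perturbed, the conditional probability that $w_i\in C$ and $\|w(T)\|_\infty\le\varepsilon$ is at most $(2\varepsilon)^d\beta_C(x_i)$. It is zero unless
$$w(T\setminus\{i\})\in-C+[-\varepsilon,\varepsilon]^d,$$
and this set is covered by $2^d$ unit cubes. Consequently, by (10),
$$X_k\le n\cdot2\cdot3^d(2\varepsilon)^d\,2^dN_{k-1}
\le2\cdot12^dD^d(2\Gamma)^kM\,n^{-(d-1)\theta^{k-1}} .$$
We have $(2\Gamma)^D=(\ln n)^{O(1)}$. By (9), the last factor is at most $e^{-\sqrt{\ln n}}$. Summing over $k\le D$ proves Proposition 6. ∎

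## 4. Proof of Theorem 3(a)

The lower bound in [3] counts vertices of the zonotope that is the image of $[0,1]^n$ under the $d+1$ objectives. We instead find many Pareto optima near each of $\Omega(n^d)$ facets. They are obtained by flipping variables of small reduced cost, a device also used in the analysis of random knapsack integrality gaps by Dyer and Frieze [5].

Write $g(x)=\sum_i g_ix_i$, and let $v_i$ be column $i$ of $V$. The pairs $(g_i,v_i)$ are independent and uniform on $[-1,1]^{d+1}$. Put
$$L=\lceil d\log_2n\rceil,\qquad h=8L/n,\qquad M=\lfloor\kappa n^dL^{-d/2}\rfloor,\qquad\Lambda=\left[\tfrac1{4d},\tfrac1{2d}\right]^d .$$
The constant $\kappa=\kappa(d)\in(0,1]$ is chosen in Step 3. Also fix $\eta=\eta(d)\in(0,1)$ so small that $(4e/\eta)^{2\eta L}\le n^{1/4}$ for all large $n$.

### Step 1: Facets

For $B\subseteq[n]$ with $|B|=d$, let $V_B$ be the corresponding square submatrix. Call $B$ *good* if $|\det V_B|\ge1/2$ and the unique solution $\lambda$ of
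$$g_i+\lambda\cdot v_i=0\qquad(i\in B)$$
lies in $\Lambda$.

We have $|\lambda\cdot v|\le1/2$ for all $\lambda\in\Lambda$ and $v\in[-1,1]^d$. So, given an invertible $V_B$, the solution lies in $\Lambda$ with probability $2^{-d}|\det V_B|\operatorname{vol}(\Lambda)$. Hence each $B$ is good with a probability $p_d>0$ that depends only on $d$.

For a good $B$, define the reduced costs $r_i=g_i+\lambda\cdot v_i$. Almost surely they are nonzero outside $B$. Let $x^B$ be the indicator vector of $\{i:r_i<0\}$, and put
$$\Pi_B=Vx^B+V_B(0,1)^d .$$
This parallelepiped has volume at least $1/2$.

**Lemma 8.** Almost surely, the sets $\Pi_B$ for good $B$ are pairwise disjoint.

*Proof.* The minimizers of $g(z)+\lambda\cdot Vz$ on $[0,1]^n$ form the face
$$F_B=\{z\in[0,1]^n:z_i=x_i^B\text{ for all }i\notin B\}.$$
The set $\Pi_B$ is the image under $V$ of the relative interior of $F_B$.

Suppose $Vz=Vz'$, where $z$ and $z'$ lie in the relative interiors of $F_B$ and $F_{B'}$. Optimality of $z$ gives $g(z)\le g(z')$, and optimality of $z'$ gives the reverse inequality. So $z'$ is also a minimizer for $B$, that is, $z'\in F_B$. Since $z'$ is fractional on $B'$, we get $B'\subseteq B$, and hence $B'=B$. ∎

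Call a pair $(B,y)$ with $y\in\{0,1\}^n$ *useful* if:

- $B$ is good;
- no $y'\in\{0,1\}^n\setminus\{y\}$ satisfies $Vy'\le Vy$ and $g(y')\le g(y)$;
- $\|Vy-Vx^B\|_2^2\le2dL$.

If $(B,y)$ is useful, then $\Pi_B$ lies in the ball of radius $\sqrt{2dL}+d^{3/2}$ around $Vy$. By Lemma 8, each $y$ belongs to $O(L^{d/2})$ useful pairs. Therefore
$$\mathrm{PO}\ge\Omega(L^{-d/2})\cdot\#\{\text{useful pairs}\}. \tag{11}$$

### Step 2: Cheap sets of flips

Fix $B$, and condition on values of $(g_i,v_i)_{i\in B}$ that make $B$ good. This fixes $\lambda$.

The pairs $(r_i,v_i)$ with $i\notin B$ are independent. Each has density $2^{-d-1}$ on the set
$$\{(r,v):v\in[-1,1]^d,\ |r-\lambda\cdot v|\le1\}.$$
Since $|\lambda\cdot v|\le1/2$, this has two consequences.

- The density of $|r_i|$ is at most $1$ everywhere and equals $1$ on $[0,1/2]$.
- Given $r_i$ with $|r_i|\le1/2$, the vector $v_i$ is uniform on $[-1,1]^d$.

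For $T\subseteq[n]\setminus B$, put $\rho(T)=\sum_{i\in T}|r_i|$. We claim that the following two events hold with probability $1-o(1)$.

- **(E1)** At least $4L$ indices $i\notin B$ satisfy $|r_i|\le h$. We call these indices *cheap*.
- **(E2)** At most $\sqrt n$ sets $Z\subseteq[n]\setminus B$ satisfy $|Z|\le\eta L$ and $\rho(Z)\le2Lh$.

The number of cheap indices is binomial with mean $(8-o(1))L$, so (E1) follows from Chebyshev's inequality.

For (E2), the expected number of such sets is at most
$$\sum_{j\le\eta L}\binom nj\frac{(2Lh)^j}{j!}
\le\left(\sum_{j\le\eta L}\frac{(4L)^j}{j!}\right)^2
\le(4e/\eta)^{2\eta L}\le n^{1/4}.$$
Here we used $\sum_{j\le m}a^j/j!\le(ea/m)^m$ for $0<m\le a$. Markov's inequality now gives (E2).

Condition further on values of all the $r_i$ that satisfy (E1) and (E2). We may assume that the numbers $\rho(T)$ are distinct, since this holds almost surely. Let $\mathcal F$ consist of the $M$ subsets of $[n]\setminus B$ with smallest $\rho$, and put $s^*=\max_{T\in\mathcal F}\rho(T)$.

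The family $\mathcal F$ is closed under taking subsets, and $M\le2^L$. So each of its members has size at most $L$. Any $L$ cheap indices have $2^L\ge M$ subsets, so $s^*\le Lh$.

Let $\nu(s)=\#\{T:\rho(T)\le s\}$, and suppose $s\le s^*$. Each set counted by $\nu(s)$ can be extended by a cheap index in at least $3L$ ways. Each resulting set arises at most $L+1$ times. Thus
$$\nu(s+h)\ge\frac{3L}{L+1}\,\nu(s)\ge2\nu(s).$$
It follows that $\nu(s^*-jh)\le2^{-j}M$ for all integers $j\ge0$. Therefore
$$\sum_{T\in\mathcal F}(s^*-\rho(T))^d\le Mh^d\sum_{j\ge0}(j+1)^d2^{-j}=O(Mh^d). \tag{12}$$

### Step 3: Each cheap set is useful with probability at least one half

Every index that occurs in a member of $\mathcal F$ has $|r_i|\le Lh\le1/2$. Under our conditioning, the corresponding vectors $v_i$ are therefore independent and uniform on $[-1,1]^d$. The vector $x^B$ is fixed.

We use the fact that a sum of $j\ge1$ independent variables uniform on $[-1,1]$ has density at most $j^{-1/2}$. To prove it, write each variable as a random sign times $1/2$, plus an independent variable uniform on $[-1/2,1/2]$. The sum of the signed halves lies on a translate of $\mathbb Z$, with atoms at most $2^{-j}\binom j{\lfloor j/2\rfloor}\le j^{-1/2}$. Adding one of the uniform variables gives a density with the same bound. Further convolution cannot increase the bound.

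Fix $T\in\mathcal F$ and put $y=x^B\oplus T$. Suppose that $y'\ne y$ satisfies $Vy'\le Vy$ and $g(y')\le g(y)$. Write $y'=x^B\oplus(T'\cup Y)$ with $T'\subseteq[n]\setminus B$ and $Y\subseteq B$. Then
$$\rho(T)-\rho(T')=g(y)-g(y')+\lambda\cdot V(y-y')\ \ge\ \lambda\cdot V(y-y')\ \ge\ 0. \tag{13}$$
Hence $T'\in\mathcal F$.

If $T'=T$, then (13) forces $V(y-y')=0$. Since $V_B$ is invertible, this gives $Y=\emptyset$ and $y'=y$. So $T'\ne T$.

Every coordinate of $\lambda$ is at least $1/(4d)$. Thus (13) also gives
$$V(y-y')\in\bigl[0,\ 4d(s^*-\rho(T'))\bigr]^d .$$
For fixed $T'$ and $Y$, the vector $V(y-y')$ is a constant plus a signed sum of $|T\triangle T'|$ independent uniform vectors. Its density is at most $|T\triangle T'|^{-d/2}$. By a union bound over $T'$ and the $2^d$ choices of $Y$, the probability that some such $y'$ exists is at most
$$(8d)^d\sum_{T'\in\mathcal F\setminus\{T\}}\frac{(s^*-\rho(T'))^d}{|T\triangle T'|^{d/2}}. \tag{14}$$

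For $T'\in\mathcal F$ we have $\rho(T\triangle T')\le2Lh$. By (E2), at most $\sqrt n$ terms have $|T\triangle T'|\le\eta L$. Together they contribute $O(\sqrt n\,(Lh)^d)=o(1)$.

By (12), the remaining terms contribute
$$O\bigl(Mh^d(\eta L)^{-d/2}\bigr)=O(\kappa),$$
where the implied constant does not depend on $\kappa$. Choose $\kappa$ so that (14) is at most $1/3$ for large $n$.

Finally, $\mathbb E\|Vy-Vx^B\|_2^2=d|T|/3\le dL/3$. By Markov's inequality, this squared distance exceeds $2dL$ with probability at most $1/6$. So $(B,y)$ is useful with conditional probability at least $1/2$.

### Step 4: Summation

Removing the conditioning, the expected number of useful pairs is at least
$$\binom nd\,p_d\,(1-o(1))\,\frac M2=\Omega(n^{2d}L^{-d/2}).$$
By (11), $\mathbb E[\mathrm{PO}]=\Omega(n^{2d}L^{-d})$. This proves Theorem 3(a). ∎

## 5. Proof of Theorem 3(b) and (c)

We gain the factor $\phi^d$ by making well-separated translated copies of an instance, following the cloning idea in [3].

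**Lemma 9.** Consider a binary instance on $m$ variables in which every perturbed coefficient is uniform on a subinterval of $[-1,1]$ of length at least $1$. Suppose it has $N$ records in expectation. Let $n=(2d+1)m$ and $2\le\phi\le2^m$.

Then there is a binary instance on $n$ variables with at least $(\phi/(12d+6))^dN$ records in expectation. Its perturbed coefficients are uniform on intervals of length at least $1/\phi$. It is fully perturbed if the original instance is.

*Proof.* Divide the original coefficients by $\phi$, and add $d$ groups of $2m$ new variables. In row $t$, give the variables of group $t$ the *nominal* coefficients
$$\underbrace{\tfrac12,\dots,\tfrac12}_{m\text{ times}},\ 2^{-2},\ 2^{-3},\ \dots,\ 2^{-m-1}.$$
All other nominal coefficients, including those of the original variables, are zero. Each actual coefficient of a new variable is its nominal value plus an independent variable uniform on $[0,1/\phi]$.

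Every multiple of $2^{-m-1}$ in $[0,m/2]$ is a subset sum of the displayed numbers. Since $\phi\le2^m$, we can choose a multiple $\gamma$ of $2^{-m-1}$ in $(2n/\phi,3n/\phi]$. Put
$$q=\lfloor m/(2\gamma)\rfloor+1\ge\phi/(12d+6).$$
For each $z\in\{0,\dots,q-1\}^d$, fix an assignment $a(z)$ of the new variables whose nominal objective vector is $\gamma z$.

The new feasible solutions are the pairs $(x,a(z))$ with $x$ in the original feasible set. Order them first by decreasing $\sum_tz_t$, breaking ties among the vectors $z$ in a fixed way, and then by the original order of $x$.

In each row, the actual value of $(x,a(z))$ is within $n/\phi$ of its nominal value. Since $\gamma>2n/\phi$, the inequality $V(x',a(z'))\le V(x,a(z))$ forces $z'\le z$. If $(x',a(z'))$ also comes earlier, then $\sum_tz'_t\ge\sum_tz_t$. Hence $z'=z$ and $x'\prec x$, so $x$ is not a record of the original instance.

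Thus every original record yields $q^d$ new records. ∎

Put $m=\lfloor n/(2d+1)\rfloor$. Leftover variables are fixed to zero in every feasible solution and given coefficients uniform on $[0,1]$. For $1\le\phi<2$ no amplification is needed, and we use the base instances below directly.

**Part (b).** Apply part (a) with $m$ variables. By averaging, some fixed realization of $g$ gives $\Omega((m^2/\log m)^d)$ records in expectation. Now apply Lemma 9. ∎

**Part (c).** We start from the quadratic example of Beier and Vöcking [2], and include its short analysis. Take $\{0,1\}^\ell$ in decreasing lexicographic order, with one linear objective whose coefficients $v_1,\dots,v_\ell$ are uniform on $[0,1]$.

For a budget $b\ge0$, the first solution of value at most $b$ is a record. It is found greedily: scan the items in order, and take each item that still fits.

The first $i$ greedy decisions partition the budgets $[0,\infty)$ into intervals. The left endpoint of each interval is the total value of the items taken. Item $i+1$ splits an interval exactly when $v_{i+1}$ is smaller than its length. The unbounded interval is $[v_1+\dots+v_i,\infty)$, and every bounded interval has length at most $1$.

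Item $i+1$ therefore creates $1+\mathbb E[v_1+\dots+v_i]=1+i/2$ new intervals in expectation. Distinct final intervals give distinct records. So there are at least $\ell(\ell-1)/4$ records in expectation.

Now put $\ell=\lfloor m/d\rfloor$, and take $d$ independent copies on disjoint blocks of variables. Let row $t$ be zero outside block $t$, and order the product lexicographically.

Suppose that every block of $x$ is a record of its copy, and let $y\prec x$. Then $y$ is earlier than $x$ in some block $t$, so $V^ty>V^tx$. Hence $x$ is a record. By independence, the product has at least $(\ell(\ell-1)/4)^d=\Omega(n^{2d})$ records in expectation. Lemma 9 completes the proof. ∎

## 6. What remains open

For binary zero-preserving instances, Theorems 1 and 3(c) determine the worst-case expectation as $\Theta(n^{2d}\phi^d)$ in the stated range of $\phi$.

For fully perturbed binary instances with $d\ge2$, the exponents of $n$ and $\phi$ are determined, but a polylogarithmic gap remains. With quasiconcave densities, the worst-case expectation lies between constant multiples of $(n^2\phi/\log n)^d$ and $(n^2\phi/\log\log n)^d$. We do not know whether the saving in Theorem 2 extends to arbitrary bounded densities.
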